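\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\cstar}{$C^*$}
\newcommand{\doo}{\diamondsuit_{\aleph_1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\mathord{\restriction}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the Farah--Hirshberg theorem]{A short proof of the Farah--Hirshberg theorem on opposite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farah and Hirshberg used Jensen's diamond to construct simple nuclear \cstar-algebras with no antiautomorphisms, no outer automorphisms, and any prescribed countable number of irreducible representations. Their examples are inductive limits of copies of $\cO_2$ or of full matrix algebras. We give a short proof of the whole theorem. It treats the two cases together, and it uses neither crossed products nor the homogeneity theorem for pure states.
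\end{abstract}
\maketitle

\subsection*{Significance statement}
Transposition reverses the order of matrix products. Under an additional axiom of set theory, an algebra assembled from uncountably many matrix algebras may have no symmetry of this kind. The original proof of this fact draws on several deep theorems about operator algebras. We derive it from standard material. The main idea is to enlarge an algebra by embedding it into itself, in a way that controls how countably many of its states extend.

\section{Introduction}

A \cstar-algebra is isomorphic to its opposite exactly when it has an \emph{antiautomorphism}, that is, a linear $*$-preserving bijection onto itself which reverses products. Factors without antiautomorphisms go back to Connes \cite{Connes}. Simple separable \cstar-algebras without them were found by Phillips \cite{Phillips}, and exact ones by Phillips and Viola \cite{PV}. The first simple nuclear examples are due to Farah and Hirshberg \cite{FH}.

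\begin{theorem}[Farah--Hirshberg]\label{T.main}
Under $\doo$, some simple, unital, nuclear \cstar-algebra is not isomorphic to its opposite.
\end{theorem}

They deduced this from the following more precise result, which is the one we prove.

\begin{theorem}[Farah--Hirshberg]\label{T.full}
Assume $\doo$. Let $1\leq n\leq\aleph_0$, and let $D$ be the Cuntz algebra $\cO_2$ or the CAR algebra $M_{2^\infty}$. There is a \cstar-algebra $A$ such that:
\begin{enumerate}
\item $A$ is simple, unital and nuclear, and its density character is $\aleph_1$.
\item $A$ has no antiautomorphism.
\item The irreducible representations of $A$ form exactly $n$ unitary equivalence classes.
\item Every automorphism of $A$ is inner.
\item $A$ is an inductive limit of unital copies of $D$. If $D=M_{2^\infty}$, it is also an inductive limit of full matrix algebras whose sizes are powers of $2$.
\end{enumerate}
\end{theorem}

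Parts of this picture are now known in ZFC. Moradi \cite{Moradi} used Chern classes to construct a simple separable AH algebra without antiautomorphisms, so Theorem~\ref{T.main} needs no extra axiom. Counterexamples to Naimark's problem were constructed by Tanaka \cite{Tanaka} and in \cite{OpenAI}; earlier, Calder\'on and Farah \cite{CF} had weakened the axiom needed for such examples. These results do not give Theorem~\ref{T.full}.

We keep the outline of \cite{FH}, which comes from Akemann and Weaver \cite{AW} (see also \cite[Chapter~11]{Farah}). One builds an $\aleph_1$-chain of separable algebras along which $n$ pure states extend uniquely, and uses $\doo$ to anticipate all other pure states and all symmetries. As in \cite{FH}, a symmetry $\alpha$ is ruled out by arranging that some pure state $\rho$ extends uniquely and $\rho\circ\alpha$ does not. The simplification lies in the inductive step, where we make two changes.

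First, in \cite{FH} the next algebra is built from crossed products. This requires the Kishimoto--Ozawa--Sakai theorem \cite{KOS} for sequences of states, an analysis of the pure states of a crossed product, and Kishimoto's simplicity theorem. Identifying the result takes the Rokhlin property and Kirchberg's absorption theorem for $\cO_2$, and a separate construction for the CAR algebra. Here the next algebra is the old one, and the inclusion is a limit of inner automorphisms (Proposition~\ref{P.endo}). There is nothing to identify, and the only special property of $D$ that enters is real rank zero.

Second, in \cite{FH} the state $\rho$ comes from a tree construction based on theorems of Kishimoto \cite{Kishimoto} and Hayashi \cite{Hayashi}. Here it comes from the Baire category theorem and a look at numerical ranges (Lemma~\ref{L.meager}).

Some of the ideas have close precedents. Lemma~\ref{L.good} is a variant of the main lemma behind the homogeneity theorems of \cite{FKK,KOS}, for which we give a direct proof by excision \cite{AAP}. The recursion in Proposition~\ref{P.endo} is modelled on the back-and-forth argument of those papers. Approximately inner endomorphisms that decompose an irreducible representation in a prescribed way were studied by Kishimoto (see \cite[\S4]{Kishimoto2}). Lemma~\ref{L.meager} is a category version of \cite[Theorem~2.1]{Kishimoto} and of its strengthening in \cite[\S2]{FH}.

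We use the following conventions. Inner products are linear in the first variable, $\omega_\eta$ is the vector state of a unit vector $\eta$, and $\Ad u(a)=uau^*$. We write $\varphi\sim\psi$ for pure states with unitarily equivalent GNS representations. Inclusions are unital, and an \emph{extension} of a state is always a state. Extensions exist, and a unique extension of a pure state is pure. Composition with $\Ad u$ is a bijection from the extensions of $\varphi$ to those of $\varphi\circ\Ad u$.

\section{Extending states}\label{S.states}

We need five standard facts about a unital \cstar-algebra $A$. The first four can be found in \cite{Pedersen} or \cite{Farah}.
\begin{enumerate}
\item[(S1)] (Kadison transitivity.) Let $\pi$ be an irreducible representation on $H$. Then $\pi(A)\xi=H$ for all $\xi\neq0$. Every self-adjoint operator on a finite-dimensional subspace of $H$ is the restriction of $\pi(h)$ for a self-adjoint $h\in A$ of the same norm.
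\item[(S2)] We have $\varphi\sim\psi$ if and only if $\varphi=\psi\circ\Ad u$ for a unitary $u\in A$. Inequivalent pure states are at distance $2$. For unit vectors in an irreducible representation, $\|\omega_\eta-\omega_\zeta\|=2(1-|\langle\eta,\zeta\rangle|^2)^{1/2}$.
\item[(S3)] If $\varphi$ is pure then $\ker\varphi=L_\varphi+L_\varphi^*$, where $L_\varphi=\{x:\varphi(x^*x)=0\}$.
\item[(S4)] If $A$ is separable, its pure state space $P(A)$ is Polish in the weak$^*$ topology.
\item[(S5)] The convex hull of an approximate unit of an ideal of $A$ contains a quasicentral approximate unit \cite[Theorem~1]{Arveson}.
\end{enumerate}

\emph{For the rest of this section $A$ is separable, simple, unital, infinite-dimensional, and of real rank zero.} The last condition says that every hereditary subalgebra has an approximate unit of projections \cite[Theorem~2.6]{BP}. It holds for $M_{2^\infty}$ and $\cO_2$ \cite[\S3]{BP}. A unital representation of $A$ is faithful and its image contains no nonzero compact operator. Hence nonzero projections of $A$ have infinite rank in it.

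\begin{lemma}\label{L.move}
Let $\pi$ be an irreducible representation of $A$ on $H$, let $f\leq q$ be nonzero projections in $A$, and let $E\subseteq\pi(q)H$ be finite-dimensional. There is a self-adjoint $h\in qAq$ with $\|h\|\leq4$ and $\pi(e^{ih})E\subseteq\pi(f)H$.
\end{lemma}

\begin{proof}
Choose $E'\subseteq\pi(f)H$ of the same dimension as $E$. Some unitary of $E+E'$ maps $E$ onto $E'$. Write it as $e^{iT}$ with $T=T^*$ and $\|T\|\leq4$, and apply (S1) to the irreducible action of $qAq$ on $\pi(q)H$.
\end{proof}

The next lemma is the excision theorem of \cite{AAP} for projections.

\begin{lemma}\label{L.excise}
Let $\varphi$ be a pure state of $A$ and $e$ a projection with $\varphi(e)=1$. There are projections $q_m\leq e$, for $m\in\bbN$, such that $\varphi(q_m)=1$ and $\|q_maq_m-\varphi(a)q_m\|\to0$ for all $a\in A$.
\end{lemma}

\begin{proof}
Let $(p_m)$ be an approximate unit of projections for the hereditary subalgebra $B=eAe\cap L_\varphi\cap L_\varphi^*$, and put $q_m=e-p_m$. If $x\in L_\varphi$ then $ex^*xe\in B$, so $\|xq_m\|\to0$. Now apply (S3) to $a-\varphi(a)1$.
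\end{proof}

We will show that unitaries in the corners $q_mAq_m$ can be completed to almost central unitaries of $A$.

\begin{definition}
Let $F\subseteq A$ be finite and $\e>0$. A tuple $(q_j)_{j<k}$ of pairwise orthogonal projections is \emph{$(F,\e)$-good} for the pure states $(\varphi_j)_{j<k}$ if:
\begin{enumerate}
\item[(i)] $\varphi_j(q_j)=1$ and $\|q_jaq_j-\varphi_j(a)q_j\|<\e$ for $j<k$ and $a\in F$.
\item[(ii)] For all self-adjoint $h_j\in q_jAq_j$ of norm at most $4$ there is a unitary $u\in A$ with $uq_j=q_ju=e^{ih_j}q_j$ for $j<k$, and $\|[u,a]\|<\e$ for $a\in F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L.good}
Let $(\varphi_j)_{j<k}$ be pairwise inequivalent pure states of $A$, and let $e_j$ be pairwise orthogonal projections with $\varphi_j(e_j)=1$. For all $F$ and $\e$ there is an $(F,\e)$-good tuple with $q_j\leq e_j$ for $j<k$.
\end{lemma}

\begin{proof}
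Take $q_{j,m}\leq e_j$ from Lemma~\ref{L.excise}. The tuple $(q_{j,m})_{j<k}$ satisfies (i) for all large $m$. It therefore suffices to show that for any choice of self-adjoint $h_{j,m}\in q_{j,m}Aq_{j,m}$ of norm at most $4$, a unitary as in (ii) exists for all large $m$.

Let $q_j$ and $h_j$ be the classes of these sequences in $Q=\ell^\infty(A)/c_0(A)$, which contains $A$ as the constant sequences. Represent $Q$ faithfully and unitally on a Hilbert space $K$, and let $(\pi_j,H_j,\xi_j)$ be the GNS triple of $\varphi_j$. Since $q_jaq_j=\varphi_j(a)q_j$ for $a\in A$, the formula
\[
\pi_j(a)\xi_j\otimes\zeta\longmapsto a\zeta\qquad(a\in A,\ \zeta\in q_jK)
\]
identifies $H_j\otimes q_jK$ with a subspace of $K$ on which $A$ acts as $\pi_j\otimes1$. These subspaces are mutually orthogonal, because the $\pi_j$ are irreducible and inequivalent.

Extend operators on $H_j\otimes q_jK$ to $K$ by zero. If $T$ is the rank-one operator $\langle\,\cdot\,,\pi_j(b)\xi_j\rangle\,\pi_j(a)\xi_j$, then $T\otimes h_j=ah_jb^*$. So by (S1), $T\otimes h_j\in Q$ for every finite-rank operator $T$ on $H_j$.

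The finite-rank projections fixing $\xi_j$ form an approximate unit for the ideal of compact operators in $B(H_j)$. By (S5) there is a self-adjoint finite-rank $T_j$ with $T_j\xi_j=\xi_j$ and $\|[T_j,\pi_j(a)]\|<\e/4$ for $a\in F$. Then $x=\sum_jT_j\otimes h_j$ is a self-adjoint element of $Q$ such that
\[
xq_j=h_j\quad(j<k),\qquad\|[x,a]\|<\e\quad(a\in F).
\]
With $q=\sum_jq_j$ we have $x=\sum_jh_j+(1-q)x(1-q)$. Lifting this expression term by term, we represent $x$ by self-adjoint elements $x_m\in A$ with $x_mq_{j,m}=q_{j,m}x_m=h_{j,m}$. Since $\|[e^{ix_m},a]\|\leq\|[x_m,a]\|$, the unitary $e^{ix_m}$ is as required for all large $m$.
\end{proof}

The following proposition replaces the crossed products. Note that the representations $\sigma_j$ are arbitrary and may coincide.

\begin{proposition}\label{P.endo}
Let $N\leq\aleph_0$ and let $\varphi_j$, for $j<N$, be pairwise inequivalent pure states of $A$. For each $j$ let $\sigma_j$ be an irreducible representation of $A$ on a Hilbert space $K_j$, and let $d_j\in\{1,2\}$. Then there are a unital endomorphism $\theta$ of $A$ and $d_j$-dimensional subspaces $E_j\subseteq K_j$ such that:
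\begin{enumerate}
\item $\omega_\eta\circ\theta=\varphi_j$ for every unit vector $\eta\in E_j$.
\item If $d_j=1$, then only one state $\omega$ of $A$ satisfies $\omega\circ\theta=\varphi_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
By real rank zero, $A$ contains a sequence of pairwise orthogonal nonzero projections $e_j$. The conclusion depends only on the equivalence classes of the $\varphi_j$, so we may assume that $\varphi_j(e_j)=1$. Fix a dense sequence $(a_l)$ in $A$. Indices $j\geq N$ are to be ignored below.

Starting from $\theta_0=\id$, we choose at stage $k$ an inner automorphism $\theta_k$, projections $q_{j,k}\leq e_j$ for $j<k$, and (if $k>0$) the space $E_{k-1}$. When $d_j=1$, let $\omega_j$ be the vector state given by $E_j$. Writing
\[
F_k=\{a_l:l<k\}\cup\{q_{j,l}:j<l<k\},\qquad p_{j,k}=\theta_k(q_{j,k}),
\]
we require the following for all $j<k$.
\begin{enumerate}
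\item[(a)] The tuple $(q_{i,k})_{i<k}$ is $(F_k,2^{-k})$-good for $(\varphi_i)_{i<k}$.
\item[(b)] $E_j\subseteq\sigma_j(p_{j,k})K_j$.
\item[(c)] $\theta_{k+1}(q_{j,k})=p_{j,k}$, and $\|\theta_{k+1}(a)-\theta_k(a)\|<2^{1-k}$ for $a\in F_k$.
\item[(d)] If $d_j=1$, then $\|p_{j,k+1}\,a_l\,p_{j,k+1}-\omega_j(a_l)p_{j,k+1}\|<2^{-k}$ for $l<k$.
\end{enumerate}

Suppose stage $k$ is complete. For $j<k$ we first choose a projection $f_j\leq q_{j,k}$ with $E_j\subseteq\sigma_j(\theta_k(f_j))K_j$. If $d_j=2$, take $f_j=q_{j,k}$. If $d_j=1$, apply Lemma~\ref{L.excise} to $\omega_j\circ\theta_k$ and $q_{j,k}$, and choose $f_j$ so that the estimate in (d) holds with $\theta_k(f_j)$ in place of $p_{j,k+1}$. That estimate then holds for every subprojection of $\theta_k(f_j)$.

Next we move the GNS vector of $\varphi_j$ under $f_j$. Apply Lemma~\ref{L.move} to this vector and $f_j\leq q_{j,k}$, for each $j<k$, and then use (a). We get a unitary $u$ which commutes with each $q_{j,k}$, commutes with $F_k$ to within $2^{-k}$, and satisfies $\varphi_j(u^*f_ju)=1$. As $u^*f_ju\leq e_j$, Lemma~\ref{L.good} provides an $(F_{k+1},2^{-k-1})$-good tuple with
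\[
q_{j,k+1}\leq u^*f_ju\quad(j<k),\qquad q_{k,k+1}\leq e_k.
\]

Finally we recapture $E_j$. The projection $r_j=uq_{j,k+1}u^*$ is nonzero and lies under $f_j$. Lemma~\ref{L.move}, applied to $\sigma_j\circ\theta_k$, gives a self-adjoint $h_j\in f_jAf_j$ of norm at most $4$ such that the range of $\sigma_j(\theta_k(e^{ih_j}r_je^{-ih_j}))$ contains $E_j$. Use the goodness of $(q_{j,k})_{j<k}$ a second time to obtain a unitary $v$ for these $h_j$, and put
\[
\theta_{k+1}=\theta_k\circ\Ad(vu).
\]
Then (c) holds. For $j<k$ we have $p_{j,k+1}=\theta_k(e^{ih_j}r_je^{-ih_j})\leq\theta_k(f_j)$, which gives (d), and (b) at stage $k+1$. Let $E_k$ be any $d_k$-dimensional subspace of $\sigma_k(p_{k,k+1})K_k$. This completes the recursion.

By (c), the $\theta_k$ converge pointwise to a unital endomorphism $\theta$, and
\begin{equation}\label{E.tail}
\|\theta(q_{j,k})-p_{j,k}\|\leq\sum_{l>k}2^{1-l}=2^{1-k}\qquad(j<k).
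\end{equation}
If $\eta\in E_j$ is a unit vector, then (a) and (b) give $|\omega_\eta(\theta_k(a_l))-\varphi_j(a_l)|<2^{-k}$ for $k>j,l$. This proves (1). Now suppose $d_j=1$ and $\omega\circ\theta=\varphi_j$. Then $\omega(\theta(q_{j,k}))=1$, so $\omega(p_{j,k})\to1$ by \eqref{E.tail}. By the Cauchy--Schwarz inequality and (d),
\[
\omega(a_l)=\lim_k\omega(p_{j,k}\,a_l\,p_{j,k})=\omega_j(a_l)
\]
for all $l$. Thus $\omega=\omega_j$.
\end{proof}

We now find the states to which the proposition will be applied. An automorphism or antiautomorphism $\alpha$ is a unital order isomorphism, so $\varphi\mapsto\varphi\circ\alpha$ is a homeomorphism of $P(A)$.

\begin{lemma}\label{L.meager}
Every equivalence class is meager in $P(A)$. If $\alpha$ is an antiautomorphism or an outer automorphism of $A$, then $M=\{\varphi\in P(A):\varphi\circ\alpha\sim\varphi\}$ is also meager.
\end{lemma}

\begin{proof}
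By Lemma~\ref{L.excise}, every nonempty open subset of $P(A)$ contains
\[
\{\varphi\in P(A):\varphi(p)=1\}
\]
for some nonzero projection $p$. In particular it contains two states at distance $2$. Let $(u_m)$ be dense in the unitary group of $A$. The class of $\varphi$ is covered by the closed norm balls of radius $1/2$ around the states $\varphi\circ\Ad u_m$. These are weak$^*$ closed and have empty interior, which proves the first assertion.

Suppose $M$ is not meager. Let $A$ act on $H$ by the GNS representation of some $\varphi\in M$. If $\alpha$ is an automorphism, then $\varphi\circ\alpha\sim\varphi$ gives a unitary $V$ on $H$ with $\alpha(a)=V^{-1}aV$. If $\alpha$ is an antiautomorphism, then $a\mapsto\alpha(a^*)$, viewed on the conjugate Hilbert space, is the GNS representation of $\varphi\circ\alpha$. So there is an antiunitary $V$ on $H$ with $\alpha(a^*)=V^{-1}aV$. In both cases $\omega_\eta\circ\alpha=\omega_{V\eta}$ for all unit vectors $\eta$.

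Fix $0<\e<1$. The closed sets $\{\rho\in P(A):\|\rho\circ\alpha-\rho\circ\Ad u_m\|\leq2\e\}$ cover $M$, so one of them has nonempty interior. Hence there are a unitary $u\in A$ and a nonzero projection $p\in A$ such that $\|\omega_{V\eta}-\omega_{u^*\eta}\|\leq2\e$ for all unit vectors $\eta\in pH$. Put $W=uV$. By (S2),
\begin{equation}\label{E.range}
|\langle W\eta,\eta\rangle|\geq1-\e^2\qquad(\eta\in pH,\ \|\eta\|=1).
\end{equation}

If $V$ is antiunitary, then $\eta\mapsto\langle\eta,W\eta\rangle$ is a complex quadratic form. Such a form has a nontrivial zero in every two-dimensional subspace, contradicting \eqref{E.range}.

So $V$ is unitary. By the Toeplitz--Hausdorff theorem, the numbers $\langle W\eta,\eta\rangle$ in \eqref{E.range} form a convex set. It misses the open disc of radius $1-\e^2$, so for some $\lambda$ of modulus one they all satisfy $\operatorname{Re}(\bar\lambda\langle W\eta,\eta\rangle)\geq1-\e^2$. Therefore $\|(W-\lambda)p\|\leq2\e$. Since $A$ is simple and unital, there are $x_1,\dots,x_r\in Ap$ with $\sum_ix_ix_i^*=1$. Then
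\[
W-\lambda\sum_i(Wx_iW^*)x_i^*=\sum_i(Wx_iW^*)\,(W-\lambda)p\,x_i^*.
\]
The right side has norm at most $2\e$, because the row $(Wx_iW^*)_i$ and the column $(x_i^*)_i$ have norm one. The sum on the left lies in $A$, because $WAW^*=A$. Thus $W$, and hence $V$, is within $2\e$ of $A$. As $V$ does not depend on $\e$, we get $V\in A$. So $\alpha$ is inner, a contradiction.
\end{proof}

The last two results combine to give the successor step.

\begin{lemma}\label{L.step}
Let $\cY$ be a nonempty countable set of pairwise inequivalent pure states of $A$. Let $\psi\in P(A)$, and let $\alpha$ be an automorphism or an antiautomorphism of $A$. There is $B\supseteq A$ with $B\cong A$ such that:
\begin{enumerate}
\item The members of $\cY$ have unique extensions to $B$, and these are pairwise inequivalent.
\item $\psi$ has a unique extension to $B$, and it is equivalent to the extension of a member of $\cY$.
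\item Unless $\alpha$ is an inner automorphism, there is $\rho\in P(A)$ which satisfies {\rm(2)} in place of $\psi$, while $\rho\circ\alpha$ has more than one extension to $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is not an inner automorphism, use Lemma~\ref{L.meager} and (S4) to choose $\rho\in P(A)$ such that $\rho$ and $\rho\circ\alpha$ are inequivalent to each other and to all members of $\cY\cup\{\psi\}$. Let $\sigma$ be the GNS representation of a fixed member of $\cY$. Apply Proposition~\ref{P.endo} to the following states:
\begin{itemize}
\item each member of $\cY$, with its own GNS representation and $d=1$;
\item $\psi$, with $\sigma$ and $d=1$, unless $\psi$ is equivalent to a member of $\cY$, in which case (2) follows from (1);
\item if $\rho$ was chosen, $\rho$ with $\sigma$ and $d=1$, and $\rho\circ\alpha$ with $\sigma$ and $d=2$.
\end{itemize}
The resulting $\theta$ is injective, as $A$ is simple. Take $A\subseteq B$ to be a copy of the inclusion $\theta(A)\subseteq A$. The extensions of a state $\varphi$ are then the states $\omega$ with $\omega\circ\theta=\varphi$, and (1)--(3) follow.
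\end{proof}

\section{Diamond and the construction}

Recall that a subset of $\aleph_1$ is \emph{stationary} if it meets every closed unbounded set (\emph{club}). The principle $\doo$ provides sets $S_\xi\subseteq\xi$, for $\xi<\aleph_1$, such that $\{\xi:Z\cap\xi=S_\xi\}$ is stationary for each $Z\subseteq\aleph_1$. It implies $2^{\aleph_0}=\aleph_1$ \cite[\S III.7]{Kunen}. We use it in its usual form for functions:
\begin{quote}
If $|\Sigma|=\aleph_1$, there are functions $g_\xi\colon\xi\to\Sigma$, for $\xi<\aleph_1$, such that $\{\xi:g\rs\xi=g_\xi\}$ is stationary for every $g\colon\aleph_1\to\Sigma$.
\end{quote}
To derive this, take $\Sigma=\aleph_1$ and transfer the graph of $g$ to $\aleph_1$ by a fixed bijection $\aleph_1\times\aleph_1\to\aleph_1$. For a club of $\xi$, the bijection maps $\xi\times\xi$ onto $\xi$ and $g$ maps $\xi$ into $\xi$.

For item (5) of Theorem~\ref{T.full} we quote the same two facts about limits as \cite{FH}.
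\begin{enumerate}
\item[(L1)] For $D=M_{2^\infty}$ or $\cO_2$, the inductive limit of a sequence of copies of $D$ with unital connecting maps is isomorphic to $D$ (\cite{Glimm}, \cite[Corollary~5.1.5]{Rordam}).
\item[(L2)] If a \cstar-algebra has density character at most $\aleph_1$, and each of its finite subsets can be approximated arbitrarily well inside a full matrix subalgebra, then it is an inductive limit of full matrix subalgebras \cite[Theorem~1.3(1)]{FK}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T.full}]
Let $A_0=D$. By Lemma~\ref{L.meager} and (S4), it has pairwise inequivalent pure states $\varphi_j$, for $j<n$. We build an increasing chain $(A_\xi)_{\xi\leq\aleph_1}$ with $A_\xi\cong D$ for $\xi<\aleph_1$, such that
\begin{equation}\label{E.ind}
\begin{gathered}
\text{each $\varphi_j$ has a unique extension $\varphi_j^\xi$ to $A_\xi$,}\\
\text{and the $\varphi_j^\xi$, for $j<n$, are pairwise inequivalent.}
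\end{gathered}
\end{equation}
For $\xi<\aleph_1$ the algebra $A_\xi$ has cardinality $2^{\aleph_0}$, so we may take its underlying set to lie in $(\xi+1)\times\bbR$. We also fix a dense sequence $(a_{\xi,m})_{m\in\bbN}$ in it. Let $(g_\xi)$ be given by $\doo$ for the set $\Sigma=((\aleph_1\times\bbR)\times\bbC)^{\bbN}$.

At a limit ordinal $\xi$, let $A_\xi$ be the inductive limit of the earlier algebras. If $\xi<\aleph_1$ then $A_\xi\cong D$ by (L1). Uniqueness of the extensions is clear. Suppose $\varphi_i^\xi=\varphi_j^\xi\circ\Ad u$, and choose a unitary $u'$ in an earlier $A_\eta$ with $\|u-u'\|<1$. Then $\|\varphi_i^\eta-\varphi_j^\eta\circ\Ad u'\|<2$, so $i=j$ by (S2). Hence \eqref{E.ind} holds.

For limit $\xi$, a \emph{pair on $A_\xi$} consists of an automorphism or antiautomorphism $\alpha$ and a pure state $\psi$ of $A_\xi$. Its \emph{code} is the function
\[
\xi\to\Sigma,\qquad\eta\mapsto\bigl(\alpha(a_{\eta,m}),\psi(a_{\eta,m})\bigr)_{m\in\bbN}.
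\]
By density the code determines the pair. If $\xi<\aleph_1$ is a limit and $g_\xi$ is the code of a pair on $A_\xi$, obtain $A_{\xi+1}$ by applying Lemma~\ref{L.step} to that pair and $\cY=\{\varphi_j^\xi:j<n\}$. In all other cases let $A_{\xi+1}=A_\xi$. This preserves \eqref{E.ind}.

Put $A=A_{\aleph_1}=\bigcup_{\xi<\aleph_1}A_\xi$ and $\tilde\varphi_j=\varphi_j^{\aleph_1}$. As an inductive limit of unital copies of $D$, the algebra $A$ is simple, unital and nuclear.

Let $(\alpha,\psi)$ be any pair on $A$. For each $\eta<\aleph_1$ there is $\eta'<\aleph_1$ such that $A_{\eta'}$ contains $\alpha(A_\eta)$, $\alpha^{-1}(A_\eta)$, and, for every $m$, elements $x,y\in L_\psi$ with $a_{\eta,m}-\psi(a_{\eta,m})1=x+y^*$. Here we use (S3). The limit ordinals closed under $\eta\mapsto\eta'$ form a club. For $\xi$ in this club, $\alpha(A_\xi)=A_\xi$. Moreover $\psi\rs A_\xi$ is pure, since a state of $A_\xi$ dominated by a multiple of it vanishes on all these $x$ and $y^*$, and so agrees with $\psi$ on a dense set. Applying $\doo$ to the code of $(\alpha,\psi)$, we get a stationary set $S$ such that for each $\xi\in S$ the algebra $A_{\xi+1}$ was obtained from the pair $(\alpha\rs A_\xi,\psi\rs A_\xi)$.

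Fix $\xi\in S$. The only extension of $\psi\rs A_\xi$ to $A_{\xi+1}$ has the form $\varphi_j^{\xi+1}\circ\Ad u$. By \eqref{E.ind}, its only extension to $A$ is $\tilde\varphi_j\circ\Ad u$. Thus $\psi\sim\tilde\varphi_j$. Since $\psi$ was arbitrary, (3) follows.

Suppose that $\alpha\rs A_\xi$ is not an inner automorphism, and let $\rho$ be the state from Lemma~\ref{L.step}(3). By the argument just given, $\rho$ has a unique extension to $A$. But $\rho\circ\alpha\rs A_\xi$ has more than one. This is impossible, because $\omega\mapsto\omega\circ\alpha$ is a bijection between the two sets of extensions. So for every $\xi\in S$ there is a unitary $u_\xi\in A_\xi$ with $\alpha\rs A_\xi=\Ad u_\xi$.

For $\xi,\zeta\in S$ the unitary $w=u_\xi^*u_\zeta$ commutes with $A_0$. We claim that it is a scalar. Let $\mu$ be in its spectrum. The noninvertible central element $w-\mu$ generates a proper ideal of $C^*(A_0,w)$, and the quotient is $A_0$, because $A_0$ is simple. Composing the quotient map with $\varphi_0$ gives an extension of $\varphi_0$ whose value at $w$ is $\mu$. By \eqref{E.ind}, $\mu=\tilde\varphi_0(w)$. Thus the spectrum of $w$ is one point, as claimed. Since $S$ is unbounded, $\alpha=\Ad u_\xi$ on all of $A$. As $A$ is not commutative, this proves both (2) and (4).

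The density character of $A$ is at most $\aleph_1$. If $A$ were separable it would equal some $A_\xi\cong D$ with $\xi<\aleph_1$, and (3) would contradict Lemma~\ref{L.meager}. This proves (1).

Finally, let $D=M_{2^\infty}$. By (L2), $A$ is the closure of a directed union of full matrix subalgebras. Cofinally many of them contain the unit. Each of those lies in some $A_\xi\cong M_{2^\infty}$, so its size is a power of $2$. This proves (5), and with it Theorems~\ref{T.full} and~\ref{T.main}.
\end{proof}

\begin{remark}
The hypotheses of Section~\ref{S.states} pass to countable unital inductive limits. The same proof therefore embeds every separable, simple, unital, infinite-dimensional \cstar-algebra of real rank zero into a simple algebra of density character $\aleph_1$ satisfying {\rm(2)--(4)} of Theorem~\ref{T.full}. The larger algebra is nuclear if the given one is.
\end{remark}

\begin{remark}
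Unlike Theorem~\ref{T.main}, Theorem~\ref{T.full} does need an axiom beyond ZFC. By \cite[Proposition~6]{AW}, its case $n=1$ implies the Continuum Hypothesis. We have not determined whether the Continuum Hypothesis suffices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen. Excising states of \cstar-algebras. \emph{Canad. J. Math.}, 38:1239--1260, 1986.

\bibitem{AW} C.~A. Akemann and N.~Weaver. Consistency of a counterexample to Naimark's problem. \emph{Proc. Natl. Acad. Sci. USA}, 101:7522--7525, 2004.

\bibitem{Arveson} W.~Arveson. Notes on extensions of \cstar-algebras. \emph{Duke Math. J.}, 44:329--355, 1977.

\bibitem{BP} L.~G. Brown and G.~K. Pedersen. \cstar-algebras of real rank zero. \emph{J. Funct. Anal.}, 99:131--149, 1991.

\bibitem{CF} D.~Calder\'on and I.~Farah. Can you take Akemann--Weaver's $\doo$ away? arXiv:2006.06886.

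\bibitem{Connes} A.~Connes. A factor not anti-isomorphic to itself. \emph{Ann. of Math. (2)}, 101:536--554, 1975.

\bibitem{Farah} I.~Farah. \emph{Combinatorial set theory of \cstar-algebras}. Springer, 2019.

\bibitem{FH} I.~Farah and I.~Hirshberg. A simple AF algebra not isomorphic to its opposite. arXiv:1612.01170.

\bibitem{FK} I.~Farah and T.~Katsura. Nonseparable UHF algebras I: Dixmier's problem. \emph{Adv. Math.}, 225:1399--1430, 2010.

\bibitem{FKK} H.~Futamura, N.~Kataoka, and A.~Kishimoto. Homogeneity of the pure state space for separable \cstar-algebras. \emph{Internat. J. Math.}, 12:813--845, 2001.

\bibitem{Glimm} J.~G. Glimm. On a certain class of operator algebras. \emph{Trans. Amer. Math. Soc.}, 95:318--340, 1960.

\bibitem{Hayashi} T.~Hayashi. A Kishimoto type theorem for antiautomorphisms with some applications. \emph{Internat. J. Math.}, 15:487--499, 2004.

\bibitem{Kishimoto} A.~Kishimoto. Outer automorphisms and reduced crossed products of simple \cstar-algebras. \emph{Comm. Math. Phys.}, 81:429--435, 1981.

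\bibitem{Kishimoto2} A.~Kishimoto. A mathematical model for measurement. arXiv:1304.0155.

\bibitem{KOS} A.~Kishimoto, N.~Ozawa, and S.~Sakai. Homogeneity of the pure state space of a separable \cstar-algebra. \emph{Canad. Math. Bull.}, 46:365--372, 2003.

\bibitem{Kunen} K.~Kunen. \emph{Set theory}. College Publications, 2011.

\bibitem{Moradi} M.~Moradi. A simple separable nuclear \cstar-algebra not isomorphic to its opposite. arXiv:2612.37334.

\bibitem{OpenAI} OpenAI. A counterexample to Naimark's problem in ZFC. Preprint, github.com/openai/math, 2026.

\bibitem{Pedersen} G.~K. Pedersen. \emph{\cstar-algebras and their automorphism groups}. Academic Press, 1979.

\bibitem{Phillips} N.~C. Phillips. A simple separable \cstar-algebra not isomorphic to its opposite algebra. \emph{Proc. Amer. Math. Soc.}, 132:2997--3005, 2004.

\bibitem{PV} N.~C. Phillips and M.~G. Viola. A simple separable exact \cstar-algebra not anti-isomorphic to itself. \emph{Math. Ann.}, 355:783--799, 2013.

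\bibitem{Rordam} M.~R{\o}rdam. \emph{Classification of nuclear \cstar-algebras}. Encyclopaedia of Mathematical Sciences 126, Springer, 2002.

\bibitem{Tanaka} R.~Tanaka. A separably representable counterexample to Naimark's problem in ZFC. arXiv:2609.26930.

\end{thebibliography}
\end{document}
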